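\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\hypo}{\mathsf{hypo}}
\newcommand{\stal}{\mathsf{stal}}
\newcommand{\taig}{\mathsf{taig}}
\newcommand{\sylv}{\mathsf{sylv}}
\newcommand{\baxt}{\mathsf{baxt}}
\newcommand{\rps}{\mathsf{rPS}}
\newcommand{\lps}{\mathsf{lPS}}
\DeclareMathOperator{\udim}{udim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Representations of Plactic-like Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

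\begin{abstract}
We find the least dimension of a faithful matrix representation of the hypoplactic, stalactic, taiga, sylvester, Baxter and right patience sorting monoids of each finite rank $n$, over every field with an element of infinite multiplicative order. For $n\geq4$ ($n\geq 7$ for patience sorting) we attain the same dimension by upper triangular matrices over every commutative semiring with such an element. This gives the optimal dimensions in the representation theorems of Cain, Johnson, Kambites and Malheiro. For the right patience sorting monoid the optimum is $2^{n-1}$, although over the tropical semiring dimension $\binom{n+1}{2}$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

Johnson and Kambites \cite{JK} embedded each plactic monoid of finite rank in a monoid of upper triangular tropical matrices, and deduced that it satisfies a non-trivial identity. The plactic monoid comes from Schensted's insertion algorithm, and other insertion algorithms give rise to a family of `plactic-like' monoids. Its members include the hypoplactic \cite{Novelli}, stalactic \cite{HNTstal}, taiga \cite{Priez}, sylvester \cite{HNTsylv} and Baxter \cite{Giraudo} monoids, and the left and right patience sorting monoids \cite{CMS}.

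Call a commutative semiring with zero and identity \emph{admissible} if it has an element of infinite multiplicative order. Cain, Johnson, Kambites and Malheiro \cite{CJKM} proved that in each finite rank all of these monoids, apart from the left patience sorting monoid, have faithful upper triangular representations over every admissible semiring. Their dimensions are listed in Table~\ref{tbl}. They raised the question of whether the exponential dimension for the right patience sorting monoid can be substantially reduced, and whether the left patience sorting monoids have faithful representations over any semiring. Later work has treated the stylic monoid \cite{AR} and monoids with involution (see \cite{HZL} and its references), but to our knowledge the dimensions in \cite{CJKM} have been neither lowered nor shown to be necessary.

In this paper we find the optimal dimensions. Let $M$ be one of the monoids in Table~\ref{tbl}, and let $d(M)$ be the number given there. We show that, in every rank and over every admissible field, \emph{the least dimension of a faithful representation of $M$, triangular or not, is exactly $d(M)$}. We also show that if $n\geq4$ ($n\geq7$ for $\rps_n$), then \emph{$M$ has a faithful upper triangular representation of dimension $d(M)$ over every admissible semiring}. In these ranks $d(M)$ is therefore precisely the least dimension for which the theorems of \cite{CJKM} hold. Some restriction on the rank is needed in the second statement (Remark~\ref{rem:small}), but none is needed over admissible rings, over $\N_0$, or over the tropical semiring $\T$.

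\begin{table}[ht]
\caption{Dimensions of faithful representations in rank $n$. The entry $d(\baxt_n)$ is to be read as $n^2-n+1$ when $n\leq3$.}
\label{tbl}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
$M$ & in \cite{CJKM} & optimum $d(M)$ & sufficient over $\T$\\ \hline
$\hypo_n$ & $n^2$ & $n^2-n+1$ & $4n-3$\\
$\stal_n$ & $n^2$ & $\binom n2+1$ & $2n-1$\\
$\taig_n$ & $3n^2-2n$ & $\binom n2+1$ & $2n-1$\\
$\sylv_n$ & $n^2$ & $\binom n2+1$ & $2n-1$\\
$\baxt_n$ & $2n^2-n$ & $n^2-n+2$ & $4n-2$\\
$\rps_n$ & $2^{n-1}(n^2+n)$ & $2^{n-1}$ & $\binom{n+1}2$
\end{tabular}
\end{table}

Over $\T$ we obtain the much smaller dimensions in the last column. In particular, exponential dimension is unavoidable for $\rps_n$ over a field, while quadratic dimension suffices over $\T$. It follows that $\rps_n$ satisfies all identities of the $n\times n$ upper triangular tropical matrices, where \cite{CJKM} required size $\binom{n+1}2+1$. For the stalactic, taiga, sylvester and Baxter monoids we show that linear growth is best possible for triangular tropical representations. We also show that the left patience sorting monoids of rank at least $2$ are not linear over any commutative ring, but are linear over a semiring of tropical polynomials. We do not determine the exact tropical dimensions, nor the optimum over all admissible semirings in the small ranks excluded above.

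Our lower bounds come from finding composition factors that a faithful module must have. Mazorchuk and Steinberg \cite{MS} used this approach for finite monoids, including left regular bands. The upper bounds rest on a division of admissible semirings into three types, and on the combinatorial invariants used in \cite{CJKM,CMR}.

Section~\ref{sec:prelim} sets up the general tools. Section~\ref{sec:hypo} treats the hypoplactic monoid; Section~\ref{sec:sts} the stalactic, taiga and sylvester monoids; Section~\ref{sec:baxt} the Baxter monoid; and Sections~\ref{sec:rps} and~\ref{sec:lps} the right and left patience sorting monoids.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words}
All words are over $[n]=\{1,\dots,n\}$, and intervals such as $[i,j)$ consist of integers. We write $|w|_x$ for the number of occurrences of $x$ in $w$. These numbers form the \emph{content} of $w$, and the letters that occur form its \emph{support}. A word \emph{meets} a set if it contains a letter from that set. Throughout, $f$ denotes the word $12\cdots n$, and $\equiv$ denotes the congruence on $[n]^*$ defining the monoid under discussion. Equivalent words always have the same content.

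\subsection{Matrix representations over semirings}
Let $\UT_d(S)$ be the monoid of $d\times d$ upper triangular matrices over $S$, and let $\T=(\mathbb{R}\cup\{-\infty\},\max,+)$. We write $\udim(M)$ for the least $d$ such that $M$ embeds in $\UT_d(S)$ for every admissible $S$.

We describe matrices by graphs. A \emph{graph} has a totally ordered finite set of $d$ vertices, and edges $p\to q$ with $p\leq q$, each labelled by a letter. If the edges are given weights in $S$, we obtain a homomorphism $\rho:[n]^*\to\UT_d(S)$. The entry $\rho(w)_{p,q}$ is the sum, over the paths from $p$ to $q$ with label $w$, of the product of the weights along the path.

Elements of $S$ are \emph{independent} if distinct monomials in them have distinct values; these values are then non-zero. We say that $S$ has
\begin{itemize}
\item \emph{free type} if it contains an infinite sequence of independent elements;
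\item \emph{tropical type} if it has an element $t$ of infinite order such that either $t^a+t^b=t^{\max(a,b)}$ for all $a,b\geq1$, or $t^a+t^b=t^{\min(a,b)}$ for all $a,b\geq1$;
\item \emph{flat type} if it has an element $t$ of infinite order and non-zero elements $z,c$ such that $z+z=z=zt$ and $z+t^a=c$ for all $a\geq1$.
\end{itemize}
The semiring $\T$ has both free and tropical type.

\begin{lemma}\label{lem:types}
Every admissible semiring has free, tropical or flat type. Every admissible ring has free type.
\end{lemma}

\begin{proof}
The last two types require a non-zero additive idempotent, so the second statement follows from the first. Let $\alpha\in S$ have infinite order, and suppose that $S$ does not have free type.

Suppose that a subset $R\subseteq S$ is a ring under the operations of $S$ (with its own zero, and perhaps no identity), and is annihilated by an integer $k\geq1$. We claim that each $x\in R$ has finite multiplicative order. Let $p$ be a prime dividing $k$. Some $g_p\in X\Z[X]$ that is non-zero modulo $p$ vanishes at $x$. For otherwise, choose $\pi_1,\pi_2,\ldots\in\Z[X]$ reducing modulo $p$ to distinct monic irreducibles other than $X$. The non-constant monomials in the elements $x\pi_i(x)$ are then distinct, and none equals $1$ since none is idempotent, so $S$ has free type. Now the ideal generated by $k$ and the $g_p$ has finite index in $\Z[X]$, because each $\Z[X]/(p,g_p)$ is finite. It therefore contains some $X^a-X^b$ with $a\neq b$, whence $x^{a+1}=x^{b+1}$. This proves the claim.

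The primes are independent in $\N_0$, so $\N_0\to S$ is not injective. Hence some $e=k\cdot1$ with $k\geq1$ satisfies $e+e=e$, and so $e^2=e$.

Suppose first that $\beta=e\alpha$ has infinite order. The semiring $eS$ has identity $e$ and idempotent addition; order it by $x\leq y\iff x+y=y$. The powers of $e+\beta$ ascend. If they are distinct, then $S$ has tropical type. Otherwise they stabilize at an element $\omega$ with $e\leq\omega=\omega^2$ and $\omega\beta\leq\omega$. The powers $\omega\beta^m$ of $\omega\beta$ descend, and if they are distinct then again $S$ has tropical type. Otherwise they stabilize at some $z=\omega\beta^m$ with $m\geq1$. Put $t=\beta^m$. Then $zt=z$ and $t^a\leq\omega t^a=z$ for $a\geq1$, so $z\ne0$ and $S$ has flat type with $c=z$.

Suppose instead that $e\alpha$ has finite order. After replacing $\alpha$ by a power, $z=e\alpha$ satisfies $z^2=z$. Then $z\alpha=z=z+z$, so $eg(\alpha)=zg(\alpha)=z$ for every non-zero $g\in X\N_0[X]$. It follows that $R=\{z+g(\alpha):g\in X\N_0[X]\}$ is a ring with zero $z$, annihilated by $k$. By the claim, some power $(z+\alpha)^m=z+\alpha^m$ is a multiplicative idempotent $c$. With $t=\alpha^m$ we have $z+t^a=c^a=c$ for all $a\geq1$. As $t$ has infinite order, $z\neq0$; and as $zc=z$, also $c\neq0$. So $S$ has flat type.
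\end{proof}

The tropical and flat types can be handled together. Suppose that each edge of a graph has a \emph{cost}, $0$ or $1$, and that some edges are \emph{marked}. The cost of a path is the sum of the costs of its edges, and a path is marked if it has a marked edge. A \emph{counter} for the letter $x$ is a vertex with exactly one loop for each letter; these loops are unmarked, and only the one labelled $x$ has cost $1$. We call the graph a \emph{counting graph} if:
\begin{itemize}
\item every letter has a counter, and no path has two marked edges;
\item among the paths with given ends and label, at most one is unmarked, and if any is marked then the greatest cost is attained by a marked one.
\end{itemize}
Let $K_{p,q}(w)$ be the greatest cost of a path from $p$ to $q$ with label $w$, or $-\infty$ if there is none. The \emph{signature} of $w$ at $(p,q)$ records $K_{p,q}(w)$, whether one of these paths is marked, and whether one is unmarked.

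\begin{lemma}\label{lem:count}
Let $S$ have tropical or flat type. A counting graph with $d$ vertices gives a homomorphism $\rho:[n]^*\to\UT_d(S)$ with the following properties.
\begin{enumerate}
\item If $u$ and $v$ have the same signatures, then $\rho(u)=\rho(v)$.
\item If $\rho(u)=\rho(v)$, then $u$ and $v$ have the same content. Moreover, for all $p,q$, either both label a marked path from $p$ to $q$, or neither does and $K_{p,q}(u)=K_{p,q}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ have length $L$ and put $K=K_{p,q}(w)$. If $w$ labels no path from $p$ to $q$, then $\rho(w)_{p,q}=0$ for any weights, so suppose it labels one.

In tropical type, give an edge of cost $\kappa$ the weight $t^{1+2\kappa+\mu}$ in the max case and $t^{4-2\kappa-\mu}$ in the min case, where $\mu=1$ for a marked edge and $\mu=0$ otherwise. Then $\rho(w)_{p,q}$ is $t^{L+2K+\nu}$ or $t^{4L-2K-\nu}$ respectively, where $\nu=1$ if there is a marked path and $\nu=0$ otherwise.

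In flat type, give marked edges the weight $z$ and the others the weight $t^{1+2\kappa}$. Then $\rho(w)_{p,q}$ is $t^{L+2K}$ if there is no marked path, $z$ if there are only marked paths, and $c$ if there are both kinds. None of $0,z,c$ is a power of $t$, since each is fixed under multiplication by $t$.

The signatures at the counters determine $L$, so (1) follows. The diagonal entry at a counter for $x$ has exponent $L+2|w|_x$, or $4L-2|w|_x$ in the min case. Summing over $x$ shows that $\rho(w)$ determines $L$, and hence the content. The rest of (2) can now be read from the formulae above.
\end{proof}

\subsection{Composition factors}
Let $F$ be a field and let $\rho:[n]^*\to\mathrm{M}_d(F)$ induce a faithful representation of one of our monoids. Let $\cA$ be the algebra spanned by the image, and put $D_{ij}=\rho(ij)-\rho(ji)$. The \emph{support} of a simple $\cA$-module is the set of letters that do not annihilate it. For $X\subseteq[n]$, let $m_X$ be the sum of the dimensions of the composition factors of $F^d$ with support $X$, so that
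\[
d=\sum_{X\subseteq[n]}m_X.
\]
Let $I_X$ be the ideal of $\cA$ spanned by the images of the words meeting $[n]\setminus X$.

\begin{lemma}\label{lem:factors}
Let $u$ be a word with support $X$.
\begin{enumerate}
\item If $m_X=0$, then $\rho(u)^N\in I_X$ for all large $N$.
\item Suppose that $P\in\cA$ and $Q\in I_X$ satisfy $PI_X=I_XQ=0$, and that $P\rho(u)^N$ and $\rho(u)^NQ$ are non-zero for all $N$. Then $m_X\geq2$.
\item We have $m_{[n]}\geq1$. If $m_{[n]}=1$, then $\rho(f)^N$ has rank one for $N\geq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Idempotents lift modulo the radical, so there is an idempotent $\epsilon\in\cA$ acting as $1$ on the simple modules with support $X$ and as $0$ on the others. Its rank is $m_X$. A simple module for $\cA/(I_X+\cA\epsilon\cA)$ has support properly contained in $X$, so is annihilated by $u$. Hence $\rho(u)^N\in I_X+\cA\epsilon\cA$ for large $N$, which gives (1).

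In (2) it follows that $P\cA\epsilon\neq0$ and $\epsilon\cA Q\neq0$. If $\epsilon$ had rank one, this would give $P\cA\epsilon\cA Q\neq0$. But $P\cA\epsilon\cA Q\subseteq PI_X=0$.

For (3), note that $f$ annihilates each composition factor whose support is not $[n]$. So $\rho(f)$ has at most $m_{[n]}$ non-zero eigenvalues, counted with multiplicity. It is not nilpotent, since its powers are distinct.
\end{proof}

\section{Hypoplactic monoid}
\label{sec:hypo}

\subsection{The hypoplactic monoid}
For $i<j$, let $H_{ij}(w)$ be the assertion that $w$ contains $i$ and $j$, does not meet $(i,j)$, and has no subsequence $ji$. Two words are equal in $\hypo_n$ exactly when they have the same content and satisfy the same assertions $H_{ij}$; see \cite{Novelli} and \cite[\S3.2]{CJKM}. Interchanging adjacent letters $i<j$ can affect only $H_{ij}$, so for all words $x,y$,
\begin{equation}\label{eq:hypo}
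x\,ij\,y\equiv x\,ji\,y\iff x\text{ meets }(i,j]\text{ or }y\text{ meets }[i,j).
\end{equation}

\subsection{Constructing faithful representations}

\begin{proposition}\label{prop:hypo}
The monoid $\hypo_n$ embeds in $\UT_{n^2-n+1}(S)$ if $S$ has free type, and in $\UT_{4n-3}(S)$ if $S$ has tropical or flat type.
\end{proposition}

\begin{proof}
The first statement is contained in \cite[\S\S2.2, 3.2]{CJKM}: the representation there consists of $\binom n2$ blocks of size $2$ and a block recording content, which can be taken of size $1$ in free type.

For the second, take $n$ counters, one for each letter, and vertices $A_j,B_j$ for $1<j\leq n$ and $C_i$ for $1\leq i<n$. Put loops at $B_j$ and $C_i$ for all letters, loops at $A_j$ for all letters except $j$, and an edge $A_j\to B_j$ labelled $j$. For $i<j$, add marked edges $A_j\to C_i$ labelled by the letters of $(i,j)$, and marked edges $B_j\to C_i$ labelled by the letters of $[i,j)$. All edges away from the counters have cost $0$. This is a counting graph.

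A word labels a path from $A_j$ to $C_i$, necessarily marked, if and only if it meets $(i,j)$ or has a subsequence $ji$. Given the content, this condition determines and is determined by $H_{ij}$. All other signatures depend only on the content. Now apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{The least dimension}

\begin{theorem}\label{thm:hypo}
Over an admissible field, the least dimension of a faithful representation of $\hypo_n$ is $n^2-n+1$. If $n\geq4$, then $\udim(\hypo_n)=n^2-n+1$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:types} and Proposition~\ref{prop:hypo}, since $4n-3\leq n^2-n+1$ for $n\geq4$.

For the lower bound, let $X$ be the complement of a non-empty interval $[a,b]$, and let $u$ have support $X$. If $b<n$, then \eqref{eq:hypo} shows that $P=D_{a,b+1}$ satisfies $PI_X=0$ and $P\rho(u)^N\neq0$ for all $N$. If $a>1$, then similarly $Q=D_{a-1,b}\in I_X$ satisfies $I_XQ=0$ and $\rho(u)^NQ\neq0$ for all $N$. By Lemma~\ref{lem:factors}, $m_X\geq1$ if either condition on $a,b$ holds, and $m_X\geq2$ if both do. Each condition holds for $\binom n2$ intervals, so these $m_X$ sum to at least $n^2-n$. Finally, $m_{[n]}\geq1$.
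\end{proof}

\section{Stalactic, taiga and sylvester monoids}
\label{sec:sts}

\subsection{The three monoids}
For $i<j$, let $Z_{ij}$ be $\{i,j\}$, $[i,j]$ or $[i,j)$ according as $M$ is $\stal_n$, $\taig_n$ or $\sylv_n$. In each case $M$ is presented by the relations
\begin{equation}\label{eq:rel}
ij\,v\,k=ji\,v\,k\qquad(i<j,\ k\in Z_{ij},\ v\in[n]^*);
\end{equation}
see \cite{HNTsylv,Priez}. Let $\sigma_{ij}(w)$ be obtained from the suffix of $w$ that starts at the last letter in $Z_{ij}$, by deleting all letters outside $Z_{ij}\cup\{j\}$. If $w$ does not meet $Z_{ij}$, let $\sigma_{ij}(w)$ be empty. Put $r_{ij}(w)=m$ if $\sigma_{ij}(w)=ij^m$, and leave $r_{ij}(w)$ undefined if $\sigma_{ij}(w)$ does not begin with $i$.

The next proposition restates descriptions from \cite{CJKM,CMR} in a form common to the three monoids. For $\sylv_n$ the $r_{ij}$ are essentially the right precedences of \cite{CMR}.

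\begin{proposition}\label{prop:data}
If $u\equiv v$, then $\sigma_{ij}(u)=\sigma_{ij}(v)$ for all $i<j$. Conversely, if $u$ and $v$ have the same content and the same data $r_{ij}$, then $u\equiv v$.
\end{proposition}

\begin{proof}
A relation interchanges adjacent letters $a<b$ that precede a letter of $Z_{ab}$. This could affect $\sigma_{ij}$ only if $a,b\in Z_{ij}\cup\{j\}$. But then $Z_{ab}\subseteq Z_{ij}$, so the interchange takes place before the last letter in $Z_{ij}$.

For the converse in $\stal_n$, the content and the $r_{ij}$ determine the order of the last occurrences of the letters, and \eqref{eq:rel} moves every letter up to its last occurrence.

In the other two cases, apply \eqref{eq:rel} to remove inversions for as long as possible. We may thus assume that no factor $ji$ of $u$ or $v$ with $i<j$ precedes a letter of $Z_{ij}$. Suppose that $u\neq v$, say $u=u'as$ and $v=v'bs$ with $a<b$. As $u'$ contains $b$, the word $u'a$ has a factor $ji$ with $i<b\leq j$. Take the last such factor. All later letters of $u'a$ are less than $b$, and no later letter of $u$ lies in $Z_{ij}$. Thus $r_{ij}(u)=|s|_j$, and $s$ does not meet $Z_{ij}$. If $b\in Z_{ij}$, then $r_{ij}(v)$ is undefined. Otherwise $b=j$, and $r_{ij}(v)$ is undefined or exceeds $|s|_j$. Either case is a contradiction.
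\end{proof}

\subsection{Constructing faithful representations}

\begin{proposition}\label{prop:sts}
Each of $\stal_n$, $\taig_n$ and $\sylv_n$ embeds in $\UT_{\binom n2+1}(S)$ if $S$ has free type, and in $\UT_{2n-1}(S)$ if $S$ has tropical or flat type.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_n,q$ be independent. Take a vertex $0$ with a loop for every letter. For each $i<j$ take a vertex $(i,j)$ with a loop for every letter outside $Z_{ij}$, and an edge $0\to(i,j)$ labelled $i$. Every edge labelled $a$ has weight $p_a$, except that a loop at $(i,j)$ labelled $j$ has weight $p_jq$. Then $\rho(w)_{0,0}=\prod_ap_a^{|w|_a}$, and the other diagonal entries depend only on the content. The entry $\rho(w)_{0,(i,j)}$ is $\rho(w)_{0,0}\,q^{r_{ij}(w)}$ if $r_{ij}(w)$ is defined, and is zero otherwise. All remaining entries vanish. By Proposition~\ref{prop:data}, $\rho(u)=\rho(v)$ if and only if $u\equiv v$.

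For the second statement, take a counter $A_j$ for each letter $j$. For each $i<n$ take a vertex $B_i$ with a loop of cost $0$ for every letter except $i$. For $i<j$ and $k\in Z_{ij}$, add an edge $A_j\to B_i$ labelled $k$. It is marked unless $k=i$, and has cost $1$ exactly when $k=j$.

The paths from $A_j$ to $B_i$ with label $w$ correspond to the occurrences in $w$ of letters of $Z_{ij}$ that precede no $i$. The cost of a path is the number of letters $j$ up to and including that occurrence, so is greatest for the last one. Hence this is a counting graph, and its signatures are determined by the content and the words $\sigma_{ij}(w)$. Conversely, $r_{ij}(w)$ is defined exactly when there is a path from $A_j$ to $B_i$ but no marked one, and then $r_{ij}(w)=|w|_j-K_{A_j,B_i}(w)$. Apply Lemma~\ref{lem:count} and Proposition~\ref{prop:data}.
\end{proof}

\subsection{The least dimension}

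\begin{theorem}\label{thm:sts}
Let $M$ be $\stal_n$, $\taig_n$ or $\sylv_n$. Over an admissible field, the least dimension of a faithful representation of $M$ is $\binom n2+1$. If $n\geq4$, then $\udim(M)=\binom n2+1$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:types} and Proposition~\ref{prop:sts}, since $2n-1\leq\binom n2+1$ for $n\geq4$.

Let $X=[n]\setminus Z_{ij}$ and let $u$ have support $X$. By \eqref{eq:rel}, $D_{ij}I_X=0$. But $\sigma_{ij}(ij\,u^N)\neq\sigma_{ij}(ji\,u^N)$, so $D_{ij}\rho(u)^N\neq0$ for all $N$. Hence $m_X\geq1$ by Lemma~\ref{lem:factors}. The $\binom n2$ sets $Z_{ij}$ are distinct and non-empty, and also $m_{[n]}\geq1$.
\end{proof}

\begin{remark}\label{rem:small}
The formula for $\udim$ fails for $\sylv_2$. Let $S=\{0,\infty\}\cup\{t^a:a\geq0\}$, with the evident multiplication, and with the sum of any two non-zero elements equal to $\infty$. Suppose that $\sylv_2$ embeds in $\UT_2(S)$. The number of its elements with full support and length at most $L$ grows like $L^3$. If a generator had a diagonal entry $0$, these elements would have only $O(L^2)$ images. So no generator does. Then the inequivalent words $1122$ and $2211$ have the same diagonal, and their corner entries are both $0$ or both $\infty$, a contradiction.
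\end{remark}

\section{Baxter monoid}
\label{sec:baxt}

\subsection{The Baxter monoid}
Let $w^\#$ be obtained by reversing $w$ and replacing each letter $a$ by $n+1-a$. Words $u,v$ are equal in the $\#$-sylvester monoid when $u^\#,v^\#$ are equal in $\sylv_n$. If $\rho$ represents $\sylv_n$, then reflecting $\rho(w^\#)$ in the antidiagonal represents the $\#$-sylvester monoid. So Proposition~\ref{prop:sts} and Theorem~\ref{thm:sts} apply to that monoid too.

The Baxter congruence is the intersection of the sylvester and $\#$-sylvester congruences. Together with Proposition~\ref{prop:data}, this shows that for $i<j$,
\begin{equation}\label{eq:baxt}
x\,ij\,y\equiv x\,ji\,y\iff x\text{ meets }(i,j]\text{ and }y\text{ meets }[i,j).
\end{equation}
Giraudo \cite{Giraudo} proved that these interchanges generate the congruence.

\subsection{Constructing faithful representations}

\begin{proposition}\label{prop:baxt}
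If $S$ has free type, then $\baxt_n$ embeds in $\UT_{n^2-n+2}(S)$, and for $n\leq3$ it embeds in $\UT_{n^2-n+1}(S)$. If $S$ has tropical or flat type, then $\baxt_n$ embeds in $\UT_{4n-2}(S)$.
\end{proposition}

\begin{proof}
The direct sum of a representation from Proposition~\ref{prop:sts} and its dual gives everything except the statement for $n\leq3$.

For this, extend the first graph for $\sylv_n$ in that proposition by its dual, sharing the vertex $0$. That is, for $i<j$ add a vertex $(i,j)'$ with a loop for every letter outside $(i,j]$, and an edge $(i,j)'\to0$ labelled $j$. If $n=3$, also add an edge $(2,3)'\to(1,2)$ labelled $1$. Each new edge labelled $a$ has weight $p_a$, except that the loop at $(i,j)'$ labelled $i$ has weight $p_iq$. Let $U$ be the set of vertices $(i,j)'$ and $V$ the set of vertices $(i,j)$. The blocks on $U\cup\{0\}$ and $\{0\}\cup V$ are faithful representations of the $\#$-sylvester and sylvester monoids. So it suffices to check that $\rho$ respects the interchanges \eqref{eq:baxt}, and we may do this over $\Z[p_1,\dots,p_n,q]$.

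Let $a<b$, let $x$ meet $(a,b]$, let $y$ meet $[a,b)$, and put $D=\rho(ab)-\rho(ba)$. The diagonal blocks of $D$ vanish, as do the $(U,0)$ block of $\rho(x)D$ and the $(0,V)$ block of $D\rho(y)$. Thus only the $(U,V)$ block of $\rho(x)D\rho(y)$ can be non-zero, and it equals $\rho(x)_{U,U}D_{U,V}\rho(y)_{V,V}$, where the outer factors are diagonal. Its entry at $((i,j)',(k,l))$ vanishes if $[a,b]$ is contained in $[i,j]$ or in $[k,l]$.

In the remaining cases $n=3$, $j=i+1$ and $l=k+1$, and $(a,b)$ differs from $(i,j)$ and $(k,l)$. A path of length two through $0$ has label $jk$, so contributes to $D$ only if $\{a,b\}=\{j,k\}$. This forces $(j,k)=(3,1)$. So the only entry of $D$ to be checked is that at $((2,3)',(1,2))$, for $(a,b)=(1,3)$. There the words $31$ and $13$ each label one path, the latter using the extra edge, and both paths have weight $p_1p_3$.
\end{proof}

\subsection{The least dimension}

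\begin{theorem}\label{thm:baxt}
Over an admissible field, the least dimension of a faithful representation of $\baxt_n$ is $n^2-n+1$ if $n\leq3$, and $n^2-n+2$ if $n\geq4$. If $n\geq4$, then $\udim(\baxt_n)=n^2-n+2$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:types} and Proposition~\ref{prop:baxt}, since $4n-2\leq n^2-n+2$ for $n\geq4$.

By \eqref{eq:baxt}, the argument for Theorem~\ref{thm:hypo} applies with $P=\rho(f)D_{a,b+1}$ and $Q=D_{a-1,b}\,\rho(f)$. So the complements of non-empty intervals contribute at least $n^2-n$ to the dimension $d$, and $d\geq n^2-n+1$.

Suppose that $n\geq4$ and $d=n^2-n+1$. Then $m_{[n]}=1$, and $m_X=0$ for $X=[2,n-1]$, whose complement is not an interval. Put $h=3\cdots(n-1)$ and $g=2h$. By Lemma~\ref{lem:factors}, we can choose $N$ so that $\rho(f)^N$ has rank one and $\rho(g)^N\in I_X$. Set
\[
P'=\rho(gh^N)D_{n-1,n},\qquad Q'=D_{12}\,\rho(2^Ng).
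\]
Since $gh^N$ omits $n$ and $2^Ng$ omits $1$, both $P'\rho(f)^N$ and $\rho(f)^NQ'$ are non-zero by \eqref{eq:baxt}. As $\rho(f)^N$ has rank one, $P'\rho(f)^NQ'\neq0$.

The word $g$ contains $2$ and $3$. So in a word $gwg$, the letters $1,2$ of $w$ may be moved freely past its letters $3,\dots,n$. Comparing the subwords on these two sets of letters gives
\[
P'\rho(f)^NQ'=\rho\bigl(g(12)^N\bigr)D_{12}\;\rho(g)^N\;D_{n-1,n}\,\rho\bigl((hn)^Ng\bigr).
\]
Here $\rho(g)^N$ is a linear combination of images of words containing $1$ or $n$. By \eqref{eq:baxt}, those containing $1$ are annihilated by the factors to their left, and those containing $n$ by the factors to their right. So the product is zero, a contradiction.
\end{proof}

\subsection{Tropical representations}
The linear dimensions obtained over $\T$ in the last two sections have the right order of growth.

\begin{proposition}
Let $n\geq3$. If $\stal_n$, $\taig_n$, $\sylv_n$ or $\baxt_n$ embeds in $\UT_d(\T)$, then $d\geq\lfloor n/2\rfloor+1$.
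\end{proposition}

\begin{proof}
View the representation as a weighted graph, and let $\lambda_p(a)$ be the diagonal entry of the letter $a$ at the vertex $p$. Fix $i<n$ and put $j=i+1$. Let $g$ be the increasing word on $[n]\setminus Z_{ij}$, using the sylvester set $Z_{ij}$ for $\baxt_n$. In a word $fwg$, any two adjacent letters of $w$ may be interchanged unless they are $i$ and $j$, and even then if a letter of $Z_{ij}$ follows. So if $w$ contains $i$, the class of $fwg$ is determined by its content and $\sigma_{ij}$.

The words $f^{d+1}ij\,g^{d+1}$ and $f^{d+1}ji\,g^{d+1}$ are inequivalent. Choose an entry where their images differ. Call the word with the larger entry $W$ and the other $W'$, and take a path of greatest weight for this entry of $W$. It has fewer than $d$ edges that are not loops. So it stays at one vertex $p$ throughout some copy of $f$ other than the first, and at one vertex $q$ throughout some copy of $g$ other than the last. Moving a letter $a$ from the first of these copies to the second changes the weight by $\lambda_q(a)-\lambda_p(a)$, and moving one back has the opposite effect.

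If $a\notin\{i,j\}$, both moves are possible and preserve the class of $W$, so maximality gives $\lambda_p(a)=\lambda_q(a)$. On the other hand, one move of $i$ or $j$ turns $W$ into a word equivalent to $W'$. If the middle factor of $W$ is $ji$, move $j$ to the right. If it is $ij$, move $i$ to the right in $\stal_n$ and $\taig_n$, and $j$ to the left in $\sylv_n$ and $\baxt_n$. This move must lower the weight. So $\lambda_p\neq\lambda_q$, and these vectors differ only in the coordinates $i,i+1$.

Replace $-\infty$ in all the $\lambda_p$ by one real number smaller than their finite entries. Their differences span a real space of dimension at most $d-1$. Taking $i$ odd, this space contains $\lfloor n/2\rfloor$ non-zero vectors with disjoint supports.
\end{proof}

\section{The right patience sorting monoid}
\label{sec:rps}

\subsection{The right patience sorting monoid}
The \emph{tableau} of a word is a sequence of columns, built by reading the word from left to right. Each letter $a$ is placed at the foot of the first column whose current foot is at least $a$, or starts a new column on the right if there is none. Having the same tableau is a congruence, and the quotient is $\rps_n$ \cite{CMS}. Columns are weakly decreasing downwards, so a tableau is determined by the contents of its columns.

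Let $\ell_x(w)$ be the greatest length of a strictly increasing subsequence of $w$ with letters at most $x$. By induction on length, the foot of column $y$ is the least letter that ends a strictly increasing subsequence of length $y$. Hence $\ell_x(w)$ is the number of feet that are at most $x$, and
\begin{equation}\label{eq:land}
\text{a letter $a$ read after $w$ lands in column $\ell_{a-1}(w)+1$.}
\end{equation}
For $0\leq y<x\leq n$, let $N_{x,y}(w)$ be the number of letters $x$ in columns beyond the $y$th. These numbers determine the tableau. By \eqref{eq:land}, $N_{x,y}(w)$ counts the letters $x$ after the shortest prefix of $w$ on which $\ell_{x-1}$ reaches $y$, and is $0$ if there is no such prefix.

\subsection{Constructing faithful representations}
As in \cite{CJKM}, we use the action of words on the set of feet. Fix $k\leq n$, and identify each $B\subseteq[k]$ with the increasing word on $B$. Let $B\cdot w$ be the set of feet that are at most $k$ in the tableau of $Bw$. Larger feet have no influence on these, so this is an action. If $k<n$ and $B\cdot a\neq B$, then passing from $B$ to $B\cdot a$ increases $\sum_{b\in B}(n-b)$. We order the subsets compatibly with this sum. Note that any quantity determined by $B$ and the tableau of $Bw$ depends only on $B$ and the class of $w$.

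\begin{proposition}\label{prop:rpsfree}
If $S$ has free type, then $\rps_n$ embeds in $\UT_{2^{n-1}}(S)$.
\end{proposition}

\begin{proof}
Take $k=n-1$ and independent elements $p_{a,y}$ for $1\leq y\leq a\leq n$. The vertices are the subsets of $[n-1]$. For each letter $a$ there is an edge $B\to B\cdot a$ labelled $a$, of weight $p_{a,y}$ with $y=|B\cap[1,a)|+1$. Row $B$ of $\rho(w)$ has a single non-zero entry, in position $B\cdot w$. By \eqref{eq:land} it is the monomial recording how many letters $a$ are added to each column $y$ in passing from the tableau of $B$ to that of $Bw$. So $\rho(w)$ depends only on the class of $w$, and row $\emptyset$ determines that class.
\end{proof}

For the other types we can afford to forget the letter $n-1$ as well, at a polynomial cost.

\begin{proposition}\label{prop:rpsflat}
Let $n\geq3$. If $S$ has tropical or flat type, then $\rps_n$ embeds in $\UT_d(S)$ for $d=2^{n-2}+\binom n2+2n-3$.
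\end{proposition}

\begin{proof}
Take $k=n-2$. The $d$ vertices are:
\begin{itemize}
\item the subsets $B\subseteq[n-2]$;
\item for $1\leq y\leq n-2$, a vertex $W_y$ with a loop for every letter except $n-1$, and a counter $C'_y$ for the letter $n$;
\item for $1\leq y<x\leq n$, a counter $C_{x,y}$ for the letter $x$;
\item a counter for the letter $1$.
\end{itemize}
The remaining edges are:
\begin{itemize}
\item $B\to B\cdot a$ labelled $a$;
\item $B\to C_{x,y}$ labelled $a$, if $B$ has $y-1$ elements less than $x$ and $B\cdot a$ has $y$;
\item $B\to C_{n,y}$ labelled $n-1$, if $|B|=y-1$;
\item $B\to W_y$ labelled $a$, if $|B|=y-1$ and $|B\cdot a|=y$;
\item $W_y\to C'_y$ labelled $n-1$.
\end{itemize}
Only the edges of the third kind are marked, and only loops at counters have non-zero cost. We describe the paths with label $w$. Those between subsets are given by the action, and those consisting of loops are governed by the content.

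\emph{From $B$ to $C_{x,y}$ with $x<n$.} There is a path exactly when $\ell_{x-1}(B)<y\leq\ell_{x-1}(Bw)$. It is unique and unmarked, and has cost $N_{x,y}(Bw)$.

\emph{From $B$ to $C_{n,y}$.} There is an unmarked path exactly when $|B|<y\leq\ell_{n-2}(Bw)$, and it is unique. There is one marked path for each letter $n-1$ in column $y$ of the tableau of $Bw$, and these enter $C_{n,y}$ before any unmarked path. If there is any path, the earliest enters when $\ell_{n-1}$ reaches $y$. So the greatest cost is $N_{n,y}(Bw)$.

\emph{From $B$ to $W_y$.} There is a path, which is unique and has cost $0$, exactly when $|B|<y\leq\ell_{n-2}(Bw)$ and no column beyond the $y$th contains $n-1$.

\emph{From $B$ to $C'_y$.} There is a path, which is unique, exactly when $|B|<y$ and some column beyond the $y$th contains $n-1$. Let $y'$ be the first such column. The path enters $C'_y$ on the first $n-1$ to land there. By \eqref{eq:land}, this is the moment at which $\ell_{n-1}$ reaches $y'$. So the cost is $N_{n,y'}(Bw)$.

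\emph{From $W_y$ to $C'_y$.} There is a path, which is unique, exactly when $w$ contains $n-1$. In the same way its cost is $N_{n,y'}(w)$, where $y'$ is the first column of the tableau of $w$ containing $n-1$.

Thus we have a counting graph whose signatures depend only on the class of $w$, and Lemma~\ref{lem:count} gives a representation $\rho$ of $\rps_n$.

It remains to recover the $N_{x,y}(w)$ from $\rho(w)$, using Lemma~\ref{lem:count}(2). The content gives those with $y=0$, and the pairs $(\emptyset,C_{x,y})$ give those with $x<n$. In particular we know which columns contain $n-1$. If column $y$ does not, there is no marked path from $\emptyset$ to $C_{n,y}$, so this pair gives $N_{n,y}(w)$. If it does, then $N_{n,y}(w)$ is given by $(\emptyset,C'_{y-1})$ when $y\geq2$, and by $(W_1,C'_1)$ when $y=1$.
\end{proof}

\subsection{The least dimension}

\begin{theorem}\label{thm:rps}
Over an admissible field, the least dimension of a faithful representation of $\rps_n$ is $2^{n-1}$. If $n\geq7$, then $\udim(\rps_n)=2^{n-1}$.
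\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:types} and Propositions~\ref{prop:rpsfree} and~\ref{prop:rpsflat}, since $\binom n2+2n-3\leq2^{n-2}$ for $n\geq7$.

For the lower bound we show that $m_X\geq1$ for every $X$ containing $n$. We know this for $X=[n]$, so let $|X|=m+1$ with $m\leq n-2$. For any word $x$, put $x'=x\,12\cdots m$. Then $\ell_m(x')=m$ and $\ell_{n-1}(x')=\max(\ell_{n-1}(x),m)$. Now read the letters $m+1$ and $n$ after $x'$, in either order. The letter $m+1$ lands in column $m+1$ in both cases. The letter $n$ lands in column $\ell_{n-1}(x')+1$ if it comes first, and in column $\max(\ell_{n-1}(x'),m+1)+1$ if it comes second. Hence
\[
\rho(x)Q=0\iff\ell_{n-1}(x)\geq m+1,\qquad\text{where }Q=\rho(12\cdots m)D_{m+1,n}.
\]
Let $u$ be the increasing word on $X$. If $w$ contains a letter $a\notin X$, then $uwu$ contains the increasing word on $X\cup\{a\}$ as a subsequence, so $\ell_{n-1}(uwu)\geq m+1$. Thus $\rho(u)I_X\rho(u)Q=0$. But $\ell_{n-1}(u^{N+2})=m$, so $\rho(u)\rho(u)^N\rho(u)Q\neq0$ for all $N$. By Lemma~\ref{lem:factors}, $m_X\geq1$.
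\end{proof}

\subsection{Tropical representations and identities}
Tropical matrices have been used before to detect monotone subsequences \cite{AR,Izhakian,JK}. Here this lets us guess one increasing subsequence instead of storing all the feet.

\begin{theorem}\label{thm:trop}
The monoid $\rps_n$ embeds in $\UT_{\binom{n+1}2}(\T)$.
\end{theorem}

\begin{proof}
The vertices are the pairs $(i,r)$ of non-negative integers with $i+r\leq n-1$, listed with $r$ decreasing. Each vertex has a loop for every letter. There is an edge $(i,r)\to(j,r-1)$ labelled $a$ whenever $i<a\leq j$. All weights are the real number $0$, except that the loop at $(i,0)$ labelled $i+1$ has weight $1$.

Let $s<r$. A path from $(i,r)$ to $(j,s)$ with label $w$ selects a strictly increasing subsequence $a_1,\dots,a_{r-s}$ of $w$ with letters in $(i,j]$. Conversely, every such subsequence gives a path through the pairs $(a_m,r-m)$ for $m<r-s$; these are vertices because $a_m+r-m\leq j+s$. So a path exists exactly when $i<j$ and $\ell_j(12\cdots i\,w)\geq i+r-s$. The greatest weight is then $0$ if $s>0$, and $N_{j+1,i+r}(12\cdots i\,w)$ if $s=0$.

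The diagonal of $\rho(w)$ determines and is determined by the content, and all other entries are $-\infty$. So $\rho(w)$ depends only on the class of $w$. For $y\geq1$, the entry at $((0,y),(x-1,0))$ gives $N_{x,y}(w)$, which is $0$ if the entry is $-\infty$. So the representation is faithful.
\end{proof}

\begin{corollary}
Every semigroup identity of $\UT_n(\T)$ holds in $\rps_n$.
\end{corollary}

\begin{proof}
We use the chain length argument of \cite{CJKM,DJK}. A path in the graph above visits at most one vertex for each of the $n$ values of $r$. So each entry of a product of matrices in the image of $\rho$ is the maximum of the corresponding entries of the products of their principal submatrices of size at most $n$. These submatrices satisfy every identity of $\UT_n(\T)$.
\end{proof}

We do not know whether $\UT_n(\T)$ can be replaced here by a smaller triangular monoid for some $n$.

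\section{The left patience sorting monoid}
\label{sec:lps}

\subsection{The left patience sorting monoid}
The monoid $\lps_n$ is defined like $\rps_n$, except that $a$ goes to the first column whose foot is strictly greater than $a$ \cite{CMS}. Let $\mu_{p,q}(w)$ be the greatest length of a weakly increasing subsequence of $w$ with letters in $[p,q]$. As before, $\mu_{1,q}(w)$ is the number of feet that are at most $q$, and a letter $a$ read after $w$ lands in column $\mu_{1,a}(w)+1$. For $n\geq2$ there is no faithful tropical representation \cite{CJKM}.

\subsection{Representations over rings and semirings}

\begin{theorem}
For $n\geq2$, the monoid $\lps_n$ has no faithful finite-dimensional representation over a commutative ring. It embeds in $\UT_{2n}(\T[t])$, where $\T[t]$ is the semiring of formal polynomials with tropical coefficients.
\end{theorem}

\begin{proof}
Let $\rho$ be a representation of $\lps_2$ over a commutative ring. We may assume that the ring is finitely generated, hence Noetherian. The span of the image is then spanned by the images of words of length less than some $L$. For each such word $w$, the tableau of $2^Lw$ has a foot $2$, so $2^Lw\,12\equiv2^Lw\,21$. By linearity $\rho(2^L1^L\,12)=\rho(2^L1^L\,21)$. These two words have tableaux with $L+2$ and $L+1$ columns, so $\rho$ is not faithful.

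For the embedding, take vertices $1,\dots,n,C_1,\dots,C_n$. For $p\leq q$ and each letter $a$, there is an edge $p\to q$ labelled $a$, whose weight is the real number $1$ if $p\leq a\leq q$ and the real number $0$ otherwise. For $q\leq x$ there is an edge $q\to C_x$ labelled $x$, of weight $0$. The vertex $C_x$ has a loop for every letter, of weight $t$ for $x$ and $0$ for the others.

For non-empty $w$ and $p\leq q$ we have $\rho(w)_{p,q}=\mu_{p,q}(w)$, as in \cite{Izhakian}. For $p\leq x$ and $k<|w|_x$, the coefficient of $t^k$ in $\rho(w)_{p,C_x}$ is therefore $\mu_{p,x}(w')$, where $w=w'xw''$ and $|w''|_x=k$. Higher powers of $t$ do not occur.

Let $L\geq|w|$. The tableau of $p^Lw$ has $L+\mu_{p,q}(w)$ feet that are at most $q$, and the displayed occurrence of $x$ lands in its column $L+\mu_{p,x}(w')+1$. Successive letters $x$ land in strictly increasing columns, so this occurrence is the $(k+1)$th $x$ from the right in that tableau. Hence $\rho(w)$ depends only on the class of $w$. Conversely, the first row of $\rho(w)$ gives the column of every letter in the tableau of $w$.
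\end{proof}

\begin{thebibliography}{CJKM}

\bibitem[AR]{AR} T.~Aird and D.~Ribeiro, \emph{Tropical representations and identities of the stylic monoid}, Semigroup Forum \textbf{106} (2023); arXiv:2206.11725.

\bibitem[CJKM]{CJKM} A.~J. Cain, M.~Johnson, M.~Kambites and A.~Malheiro, \emph{Representations and identities of plactic-like monoids}, J. Algebra \textbf{606} (2022), 819--850. Section numbers refer to arXiv:2107.04492.

\bibitem[CMR]{CMR} A.~J. Cain, A.~Malheiro and D.~Ribeiro, \emph{Identities and bases in the sylvester and Baxter monoids}, arXiv:2106.00733.

\bibitem[CMS]{CMS} A.~J. Cain, A.~Malheiro and F.~M. Silva, \emph{The monoids of the patience sorting algorithm}, Internat. J. Algebra Comput. \textbf{29} (2019); arXiv:1706.06884.

\bibitem[DJK]{DJK} L.~Daviaud, M.~Johnson and M.~Kambites, \emph{Identities in upper triangular tropical matrix semigroups and the bicyclic monoid}, J. Algebra \textbf{501} (2018), 503--525.

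\bibitem[Gir]{Giraudo} S.~Giraudo, \emph{Algebraic and combinatorial structures on pairs of twin binary trees}, J. Algebra \textbf{360} (2012), 115--157.

\bibitem[HZL]{HZL} B.~B. Han, W.~T. Zhang and Y.~F. Luo, \emph{Representations and identities of involution plactic-like monoids arising from the meet of the stalactic congruence and its dual}, arXiv:2603.17473.

\bibitem[HNT1]{HNTsylv} F.~Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{The algebra of binary search trees}, Theoret. Comput. Sci. \textbf{339} (2005), 129--165.

\bibitem[HNT2]{HNTstal} F.~Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Commutative combinatorial Hopf algebras}, J. Algebraic Combin. \textbf{28} (2008), 65--95.

\bibitem[Izh]{Izhakian} Z.~Izhakian, \emph{Tropical plactic algebra, the cloaktic monoid, and semigroup representations}, J. Algebra \textbf{524} (2019); arXiv:1701.05156.

\bibitem[JK]{JK} M.~Johnson and M.~Kambites, \emph{Tropical representations and identities of plactic monoids}, Trans. Amer. Math. Soc. \textbf{374} (2021), 4423--4447.

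\bibitem[MS]{MS} V.~Mazorchuk and B.~Steinberg, \emph{Effective dimension of finite semigroups}, J. Pure Appl. Algebra \textbf{216} (2012); arXiv:1107.1413.

\bibitem[Nov]{Novelli} J.-C. Novelli, \emph{On the hypoplactic monoid}, Discrete Math. \textbf{217} (2000), 315--336.

\bibitem[Pri]{Priez} J.-B. Priez, \emph{A lattice of combinatorial Hopf algebras: binary trees with multiplicities}, Proceedings of FPSAC 2013, Discrete Math. Theor. Comput. Sci. Proc., 2013.

\end{thebibliography}

\end{document}
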